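\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ferg}{f^{\mathrm{erg}}_\mu}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\conv}{conv}

\title{Multifractal analysis of arbitrary primitive random substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
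We study frequency measures of arbitrary primitive random substitutions, for which inflation words may have random lengths and many derivations.
For $q>0$, we prove that the $L^q$-spectrum exists, that it is the limit of the roots of a sequence of Moran-type equations, and that the multifractal formalism holds at its one-sided derivatives.
Our main result concerns all exponents: on $d$ letters, the multifractal spectrum carried by ergodic measures is the maximum of $d$ concave functions, and it is concave when $d=2$.
Consequently, the formalism holds throughout the range $q>0$ for every primitive random substitution on two letters.
We show that on three letters it can fail, and that the multifractal spectrum need not be concave.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A \emph{random substitution} acts on words over a finite alphabet by replacing each letter, independently of the others, with a word drawn from a finite list.
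Such rules go back to Peyri\`ere \cite{Pey}, and were proposed by Godr\`eche and Luck \cite{GL} as models of quasicrystals with local disorder.
Iterating a primitive rule produces a subshift, together with an ergodic \emph{frequency measure} which records how often each word occurs \cite{GS}.
This is a large class of systems.
Besides the classical substitution subshifts, it contains all transitive shifts of finite type up to conjugacy \cite{GRS}, the Dyck shift \cite{GS}, and the expansion--modification systems of \cite{Li}.

Gohlke, Mitchell, Rust and Samuel \cite{GMRS} determined the entropy of the frequency measure for every primitive random substitution.
Its multifractal analysis was begun by Mitchell and Rutar \cite{MR}.
They computed the $L^q$-spectrum for $q\geq0$ when the substitution is \emph{compatible}, and proved the multifractal formalism when it is also \emph{recognisable}.
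They asked what happens without compatibility, and whether recognisability can be weakened \cite[\S1.4]{MR}.

In this paper we remove both assumptions.
We find that the $L^q$-spectrum obeys a different formula, and that the multifractal formalism is false in general.
In its place there is a decomposition of the ergodic measures into finitely many families, one for each letter, each of which contributes a concave spectrum.

\subsection{\texorpdfstring{$L^q$}{Lq}-spectra and local dimensions}
Let $\mu$ be a shift-invariant probability measure with support $X\subset\A^\Z$.
Its \emph{$L^q$-spectrum} is
\[
 \tau_\mu(q)=\liminf_{n\to\infty}-\frac1n\log\sum_{|u|=n,\ \mu[u]>0}\mu[u]^q .
\]
Its \emph{local dimension} at $x$, when the limit exists, and its \emph{multifractal spectrum} are
\[
 \dim_{\rm loc}(\mu,x)=\lim_{n\to\infty}\frac{-\log\mu[x_{-n}\cdots x_n]}{2n+1},
 \qquad
 f_\mu(\alpha)=\dim_{\rm H}\{x\in X:\dim_{\rm loc}(\mu,x)=\alpha\}.
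\]
We also consider the part of the spectrum which is carried by ergodic measures on $X$:
\[
 \ferg(\alpha)=\sup\{h(\nu):\nu\text{ is ergodic and }\dim_{\rm loc}(\mu,x)=\alpha\text{ for $\nu$-a.e.\ }x\}.
\]
Here $h$ denotes entropy, and $\sup\varnothing=\dim_{\rm H}\varnothing=-\infty$.
One always has
\begin{equation}\label{e:chain}
 \ferg(\alpha)\leq f_\mu(\alpha)\leq\tau_\mu^*(\alpha)\coloneqq\inf_{q\in\R}\bigl(q\alpha-\tau_\mu(q)\bigr).
\end{equation}
The \emph{multifractal formalism} holds at $\alpha$ if $f_\mu(\alpha)=\tau_\mu^*(\alpha)$.

\subsection{Random substitutions}
Let $\vartheta$ be a primitive random substitution on $\A$, with mean growth rate $\lambda>1$, subshift $X$ and frequency measure $\mu$; definitions are given in \S\ref{ss:subst}.
Write $P_k(a,w)$ for the probability that $k$ applications of $\vartheta$ turn the letter $a$ into the word $w$.
The words with $P_k(a,w)>0$ are the \emph{level-$k$ inflation words} of $a$, and they form the set $\vartheta^k(a)$.
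We call $\vartheta$
\begin{itemize}
 \item \emph{compatible} if, for each $a$, the words in $\vartheta(a)$ are permutations of one another;
 \item \emph{geometrically compatible} if the letters can be given positive lengths so that every word in $\vartheta(a)$ is $\lambda$ times as long as $a$;
 \item \emph{growing} if the length of the shortest level-$k$ inflation word tends to infinity;
 \item \emph{recognisable} if every $x\in X$ can be cut into words $w_i\in\vartheta(y_i)$, with $y\in X$, for exactly one choice of cutting points and letters.
\end{itemize}
Compatible and constant length substitutions are geometrically compatible, and geometrically compatible substitutions are growing.

Two difficulties appear when lengths are random.
First, different local dimensions come from inflation words which grow at different exponential rates, so that $\lambda^k$ is no longer the relevant scale at level $k$.
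Second, to create one letter we may be forced to create others whose images outgrow it.
It can then be impossible to interleave two prescribed kinds of behaviour without long gaps, even though $\vartheta$ is primitive.

\subsection{Statement and discussion of main results}
We prove in Proposition~\ref{p:cost} that for every ergodic measure $\nu$ on $X$, the local dimension of $\mu$ exists $\nu$-almost everywhere and equals a constant $c(\nu)\in[0,\infty]$.
We call $c(\nu)$ the \emph{cost} of $\nu$, and extend $c$ to invariant measures by the ergodic decomposition.
Let $\cE$ be the set of ergodic measures of finite cost.
Let $s_k(q)$ be the unique real solution $s$ of
\begin{equation}\label{e:moran}
 \sum_{a\in\A}\ \sum_{w\in\vartheta^k(a)}P_k(a,w)^q\,e^{s|w|}=1 .
\end{equation}

\begin{itheorem}\label{t:A}
Let $\vartheta$ be a primitive random substitution with frequency measure $\mu$.
For every $q>0$, the limit defining $\tau_\mu(q)$ exists and
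\begin{equation}\label{e:A}
 \tau_\mu(q)=\lim_{k\to\infty}s_k(q)=\min_{\nu\in\cE}\bigl(q\,c(\nu)-h(\nu)\bigr).
\end{equation}
Moreover, $\tau_\mu$ is differentiable at $1$ with derivative $h(\mu)$.
\end{itheorem}

This answers the question about compatibility in \cite{MR} for $q>0$.
The formula of \cite[Theorem~A]{MR} itself does not survive: see Example~\ref{ex:moran}.

Our main result is a structure theorem for $\cE$.
Call an invariant measure $m$ \emph{approximable} if there are $\nu_j\in\cE$ with $\nu_j\to m$, $h(\nu_j)\to h(m)$ and $c(\nu_j)\to c(m)$.

\begin{itheorem}\label{t:B}
Let $\vartheta$ be a primitive random substitution on $\A$ with frequency measure $\mu$.
Then $\cE=\bigcup_{a\in\A}\cE_a$, where each $\cE_a$ contains $\mu$ and every finite convex combination of elements of $\cE_a$ is approximable.
There are concave functions $g_a\colon\R\to\R\cup\{-\infty\}$ such that
\[
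 \ferg(\alpha)=\max_{a\in\A}g_a(\alpha)\qquad\text{for all }\alpha\in\R.
\]
Suppose in addition that one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $\A$ has two letters;
 \item for some $p$, every level-$p$ inflation word contains every letter;
 \item $\vartheta$ is geometrically compatible.
\end{enumerate}
Then every finite convex combination of elements of $\cE$ is approximable, and $\ferg$ is concave.
\end{itheorem}

We now turn to the multifractal formalism.
Write $\tau_\mu^+$ and $\tau_\mu^-$ for the right and left derivatives of $\tau_\mu$, and put $\alpha_{\min}=\lim_{q\to\infty}\tau_\mu(q)/q$ and $\alpha_0=\lim_{q\downarrow0}\tau_\mu^+(q)$.

\begin{itheorem}\label{t:C}
Let $\vartheta$ be a primitive random substitution with frequency measure $\mu$.
\begin{enumerate}[label=\textup{(\arabic*)}]
 \item We have $\ferg=f_\mu=\tau_\mu^*$ at $\alpha_{\min}$, and at $\tau_\mu^\pm(q)$ for every $q>0$.
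 \item Under any of \textup{(i)--(iii)}, we have $\ferg=f_\mu=\tau_\mu^*$ on $(-\infty,\alpha_0)$.
 \item If $\vartheta$ is growing and recognisable, then \eqref{e:A} and \textup{(1)} hold for all $q\in\R$.
 If one of \textup{(i)--(iii)} also holds, then $\ferg=f_\mu=\tau_\mu^*$ on $\R$.
\end{enumerate}
\end{itheorem}

Part (3) contains the multifractal formalism of \cite[Theorem~D]{MR}.
By part (1), the formalism can fail in the range $q>0$ only at a corner of $\tau_\mu$, and by part (2) this requires at least three letters.
Three letters are enough.

\begin{itheorem}\label{t:D}
There is a primitive, growing random substitution on three letters for which $f_\mu$ is not concave, and $f_\mu<\tau_\mu^*$ on a non-degenerate subinterval of $(\alpha_{\min},h(\mu))$.
\end{itheorem}

The idea behind Theorem~\ref{t:B} is as follows.
A typical sequence for a measure in $\cE$ can be cut into inflation words of arbitrarily high level, and the inflation words of some letter $a$ cover a definite proportion of it.
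Suppose that the same letter works for two measures.
We take the measure whose words are shorter, and exchange some of these words for the longer ones.
This moves it a definite fraction of the way towards the other measure.
We cannot choose which measure moves, but a closed set with this one-sided property is already convex.
No information about growth rates is needed.

Several ingredients have earlier sources.
Once the cost is known to be affine and semicontinuous, the variational formula in \eqref{e:A} and Theorem~\ref{t:C}(1) follow the pattern of the sub-additive thermodynamic formalism of Cao, Feng and Huang \cite{CFH,FH}.
Approximability is a form of entropy density, which is usually derived from a specification property \cite{EKW,PS}; for its use in attaining prescribed averages by ergodic measures, compare \cite{DHT}.
Measures with different production probabilities at different levels were studied by Gohlke and Mitchell \cite{GM} in the recognisable, geometrically compatible case.
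Finally, non-concave spectra and finite decompositions are known for self-similar measures with exact overlaps \cite{Tes,Rut}.
The pieces in \cite{Rut} come from the components of a finite graph, whereas ours come from a competition between growth rates.

\subsection{Further work}
The following questions are not settled here.
\begin{enumerate}
 \item Theorem~\ref{t:B} concerns $\ferg$. Where $\ferg<\tau_\mu^*$, we have only the bounds \eqref{e:chain} for $f_\mu$. Is $f_\mu$ also a maximum of finitely many concave functions?
 \item For substitutions with random lengths which are not recognisable, does the limit defining $\tau_\mu(q)$ exist when $q<0$?
 \item Can $\tau_\mu$ have a corner in $(0,\infty)$ under (i) or (ii)?
\end{enumerate}

\section{Preliminaries}
We first fix notation and recall standard facts about entropy and dimension.
In \S\ref{ss:subst} we define frequency measures and state the renormalisation identity.
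Then \S\ref{ss:forests} and \S\ref{ss:graft} introduce forests, which record a derivation at all levels simultaneously, and two operations on them.

\subsection{Symbolic notation}
Let $\A$ have $d$ letters and let $\A^+=\{v_1,v_2,\ldots\}$ be the set of non-empty words.
We write $|w|$ for the length of $w$, and $|w|_u$ for the number of occurrences of $u$ in $w$.
The shift is denoted by $S$, and $W_n(x)=x_{-\lfloor n/2\rfloor}\cdots x_{\lceil n/2\rceil-1}$ is the central word of length $n$ in $x\in\A^\Z$.

Let $\cM(X)$ be the space of invariant probability measures on a subshift $X$.
Its weak$^*$ topology is given by $\|m-m'\|=\sum_i2^{-i}|m[v_i]-m'[v_i]|$.
For a word $u$, we define $\|m-u\|$ in the same way, with $|u|_{v_i}/|u|$ in place of $m'[v_i]$.
We write $u_j\to m$ if $|u_j|\to\infty$ and $\|m-u_j\|\to0$.
Every sequence of words of $X$ with lengths tending to infinity has a subsequence which converges to an element of $\cM(X)$.

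\subsection{Entropy and dimension}
We give $\A^\Z$ the metric in which a central cylinder of length $2n+1$ has diameter $e^{-(2n+1)}$.
By the Shannon--McMillan--Breiman theorem, a set of full measure for an ergodic $\nu$ has Hausdorff dimension at least $h(\nu)$.
This is the first inequality in \eqref{e:chain}.
The second is the standard covering bound; see \cite{LN} or \cite[\S2.4]{MR}.

Entropy is affine and upper semicontinuous on $\cM(X)$, and respects the ergodic decomposition.
By the method of types (see \cite[\S I.6]{Shi}), for each $m\in\cM(X)$ and $\eps>0$ there is $r>0$ such that
\begin{equation}\label{e:types}
 \#\{u\in\A^n:\|m-u\|<r\}\leq e^{n(h(m)+\eps)}\qquad\text{for all large }n.
\end{equation}
We use Gibbs' inequality $H(Q)+\E_Q\phi\leq\log\sum_we^{\phi(w)}$, where $H$ is Shannon entropy.
Finally, a random element of $\A\cup\{*\}$ which differs from $*$ with probability $t$ has entropy at most
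\[
 \delta(t)\coloneqq-t\log t-(1-t)\log(1-t)+t\log d .
\]
The function $\delta$ is concave and continuous on $[0,1]$, and $\delta(0)=0$.

\subsection{Random substitutions and frequency measures}\label{ss:subst}
A \emph{random substitution} assigns to each $a\in\A$ a probability distribution $P_1(a,\cdot)$ with finite support $\vartheta(a)\subset\A^+$.
It acts on a word by replacing its letters independently.
Inside probabilities and expectations, $\vartheta^k(v)$ denotes the random word obtained from $v$ in $k$ steps.
Put
\[
 |\vartheta|=\max_{a,\ w\in\vartheta(a)}|w|,\qquad K=\max_{a,\ w\in\vartheta(a)}\bigl(-\log P_1(a,w)\bigr).
\]
We call $\vartheta$ \emph{primitive} if the matrix $(\E|\vartheta(b)|_a)_{a,b}$ is primitive and its Perron--Frobenius eigenvalue satisfies $\lambda>1$.
This is assumed throughout.
Let $(R_a)$ be the right eigenvector, normalised to have sum $1$.

A word is \emph{legal} if it occurs in an inflation word, and $X$ consists of the sequences all of whose subwords are legal.
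Gohlke and Spindeler \cite{GS} proved that the limits
\[
 \mu[u]=\lim_{k\to\infty}\frac{\E|\vartheta^k(a)|_u}{\E|\vartheta^k(a)|}
\]
exist, do not depend on $a$, and define an ergodic measure $\mu\in\cM(X)$ with $\mu[a]=R_a$.
We write $\tau=\tau_\mu$ and $I(u)=-\log\mu[u]$.

A \emph{$k$-parse} of a word $u$ consists of pairs $(a_1,w_1),\ldots,(a_t,w_t)$ with $w_i\in\vartheta^k(a_i)$, together with an occurrence of $u$ in $w_1\cdots w_t$ which meets both $w_1$ and $w_t$.
Its \emph{parent} is $a_1\cdots a_t$, and its \emph{weight} is
\[
 \wt=\lambda^{-k}\mu[a_1\cdots a_t]\prod_{i=1}^tP_k(a_i,w_i).
\]
The following is the renormalisation identity of \cite{GS,GMRS}.

\begin{lemma}\label{l:renorm}
For every $k$ and $u$, the weights of the $k$-parses of $u$ sum to $\mu[u]$.
In particular, legal words have positive measure.
\end{lemma}
\begin{proof}
Sorting the occurrences of $u$ in $\vartheta^k(\vartheta^l(b))$ by their parses shows that $\E|\vartheta^{k+l}(b)|_u$ is the sum of $\E|\vartheta^l(b)|_{a_1\cdots a_t}\prod_iP_k(a_i,w_i)$ over all $k$-parses of $u$.
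Divide by $\E|\vartheta^{k+l}(b)|\sim\lambda^k\E|\vartheta^l(b)|$ and let $l\to\infty$.
\end{proof}

\subsection{Forests}\label{ss:forests}
A \emph{forest} is a sequence, indexed by $k\geq0$, of partitions of $\Z$ into intervals labelled by letters, called \emph{$k$-tiles}.
We require that the $0$-tiles are single points, and that each $(k+1)$-tile with label $a$ is a union of $k$-tiles whose labels spell a word in $\vartheta(a)$.
The \emph{content} of a tile is the word spelt by its $0$-tiles.
A $k$-tile together with all its subtiles, up to translation, is a \emph{tree} of height $k$.
The forests form a compact metrisable space on which $S$ acts.

Let $\sigma$ be an invariant probability measure on forests.
Write $\bar\sigma$ for the law of the labels of the $0$-tiles; we say that $\sigma$ is a \emph{lift} of $\bar\sigma$.
Let $D_k(b)$ be the probability that a $k$-tile with label $b$ starts at $0$, and let $D_k=\sum_bD_k(b)$.
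The sequence $(D_k)$ is non-increasing.
We call $\sigma$ \emph{tame} if $\sum_kD_k<\infty$.
In that case every finite interval almost surely lies in a single tile, so $\bar\sigma\in\cM(X)$.
Let $\cG$ be the set of ergodic tame measures.

For a $k$-tile $T$ with label $a$ and content $w$, put $\Gamma(T)=-\log P_k(a,w)$.
Let $\psi_k=\Gamma(T)/|T|$, where $T$ is the $k$-tile containing $0$, and let $C_k(\sigma)=\int\psi_k\,d\sigma$.
If $T$ is an $l$-tile and $k\leq l$, then by the Markov property
\begin{equation}\label{e:subadd}
 \Gamma(T)\leq\sum_{k\text{-tiles }T'\subset T}\Gamma(T')+K\,\#\{\text{tiles in $T$ with level in }(k,l]\}.
\end{equation}
Hence, for tame $\sigma$, the sequence $C_k+K\sum_{j>k}D_j$ is non-increasing, and
\[
 C(\sigma)\coloneqq\lim_{k\to\infty}C_k(\sigma)
\]
exists.
Since $0\leq C_k\leq K\sum_{j\geq1}D_j$, dominated convergence shows that $C(\sigma)$ is the average of $C$ over the ergodic components of $\sigma$, almost all of which are tame.

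Let $Q$ be a distribution on trees of height $k$ with a given top label.
We write $w$ for the random content, $\ell(Q)=\E_Q|w|$ for its mean length, $H(Q)$ for its entropy, and $\Gamma(Q)=\E_Q\Gamma$.
Given $\sigma$, let $Q_{k,b}$ be the law of the tree of height $k$ at $0$, conditioned on its starting at $0$ and having label $b$.
(If $D_k(b)=0$, choose $Q_{k,b}$ arbitrarily.)
Let $E_k(b)$ be the event that the $k$-tile containing $0$ has label $b$.
Then
\begin{equation}\label{e:palm}
 \omega_k(b)\coloneqq\sigma(E_k(b))=D_k(b)\ell(Q_{k,b}),\qquad\int_{E_k(b)}\psi_k\,d\sigma=D_k(b)\Gamma(Q_{k,b}).
\end{equation}
For $\sigma\in\cG$, the measure $\bar\sigma$ is a factor of a tower of mean height $1/D_k$ over the process of labels and contents of consecutive $k$-tiles.
Abramov's formula therefore gives
\begin{equation}\label{e:abramov}
 h(\bar\sigma)\leq D_k\log d+\sum_bD_k(b)H(Q_{k,b}).
\end{equation}

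\subsection{Pruning and grafting}\label{ss:graft}
Let $\sigma\in\cG$.
Condition on a $k$-tile starting at $0$, delete the levels below $k$, and contract each $k$-tile to a point.
The resulting measure $\sigma^{(k)}$ is a factor of an induced system, and its tile densities are $D_{k+j}(b)/D_k$ for $j\geq0$.
Thus $\sigma^{(k)}\in\cG$ and
\begin{equation}\label{e:prune}
 C(\sigma^{(k)})\leq\frac K{D_k}\sum_{j>k}D_j .
\end{equation}

Conversely, let $\eta\in\cG$ and let $Q=(Q_b)_{b\in\A}$, where $Q_b$ is a distribution on trees of height $k$ with top label $b$.
Choose a forest according to $\eta$, and replace each $0$-tile with label $b$ by an independent tree of law $Q_b$.
Call the result $Y$, positioned so that the tree $T$ replacing the origin starts at $0$.
The \emph{graft} $\eta*Q$ is defined by
\[
 \int\phi\,d(\eta*Q)=\frac1\Lambda\,\E\sum_{i=0}^{|T|-1}\phi(S^iY),\qquad\Lambda=\sum_b\bar\eta[b]\,\ell(Q_b).
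\]
It is a factor of a tower over the product of $\eta$ with a Bernoulli shift, so it is invariant and ergodic.
Its density of $(k+j)$-tiles is $D_j(\eta)/\Lambda$, so $\eta*Q\in\cG$.

We can also graft onto a measure on sequences, obtaining a measure on forests truncated at level $k$.
Graft onto $\mu$ the random trees of height $k$ generated by $\vartheta$; here $\Lambda=\lambda^k$.
By Lemma~\ref{l:renorm}, the resulting measures are consistent as $k$ varies.
Their inverse limit is an ergodic lift $\hat\mu$ of $\mu$, with $D_k(b)=\lambda^{-k}R_b$ and $\hat\mu^{(k)}=\hat\mu$.
In particular $\hat\mu\in\cG$.
The weight of a $k$-parse of a word of length $n$ is the $\hat\mu$-probability that the $k$-tiles meeting $[1,n]$ form this parse.

\section{\texorpdfstring{$L^q$}{Lq}-spectra of frequency measures}
In this section we prove Theorem~\ref{t:A}.
The main step is in \S\ref{ss:cost}, where we show that every ergodic measure of finite cost has a tame lift which realises that cost.
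We deduce the variational formula in \S\ref{ss:var} and the inflation word formula in \S\ref{ss:infl}.
The last two subsections treat the point $q=1$, and the range $q\leq0$ under recognisability.

\subsection{Local dimensions at typical points}\label{ss:cost}
We begin by showing that trees with many more tiles than letters are very unlikely.
This replaces any assumption on the growth of inflation words.

\begin{lemma}\label{l:moment}
There are $\theta>1$ and $\zeta\in(0,1)$ such that $\E[\theta^N\zeta^{|\vartheta^k(a)|}]\leq1$ for all $k$ and $a$, where $N$ is the number of tiles of positive level in the random tree of $\vartheta^k(a)$.
In particular,
\begin{equation}\label{e:tall}
 \PP[\vartheta^k(v)=w]\leq\theta^{-k|v|}\zeta^{-|w|}\qquad\text{for all }k,v,w.
\end{equation}
\end{lemma}
\begin{proof}
The substochastic matrix $U=(P_1(a,b))_{a,b\in\A}$ has spectral radius less than $1$.
Otherwise some non-empty set of letters would be mapped only to single letters of the same set, and primitivity would force $\lambda=1$.
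Choose $\theta>1$ so that $\theta U$ also has spectral radius less than $1$.

The vector of expectations in the statement is the $k$th iterate of $(\zeta,\ldots,\zeta)$ under the polynomial map
\[
 z\mapsto\Bigl(\theta\sum_wP_1(a,w)\prod_bz_b^{|w|_b}\Bigr)_{a\in\A}.
\]
This map fixes $0$ and has derivative $\theta U$ there, so the orbit stays in $[0,1]^d$ if $\zeta$ is small.
For \eqref{e:tall}, apply Markov's inequality to $|v|$ independent trees, each of which has $N\geq k$.
\end{proof}

The next two lemmas compare the information $I$ with the quantity $C$, in opposite directions.

\begin{lemma}\label{l:upper}
If $\sigma\in\cG$, then $\limsup_nI(W_n(x))/n\leq C(\sigma)$ for $\bar\sigma$-almost every $x$.
\end{lemma}
\begin{proof}
Fix $k$ and $\eps>0$.
The central window of length $2^i$ fails to lie in a single tile of level $\lceil\eps2^i\rceil$ with probability at most $2^iD_{\lceil\eps2^i\rceil}$.
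This is summable in $i$, because $(D_j)$ is non-increasing and summable.
By the Borel--Cantelli lemma, almost surely the central window of length $n$ lies in a single tile of level $l=\lceil2\eps n\rceil$ for all large $n$.

Let $y_j$ be the word spelt by the labels of the $j$-tiles which meet this window, so that $y_l$ is a single letter.
The forest provides a $k$-parse of $W_n(x)$ with parent $y_k$, and a $1$-parse of each $y_j$ with parent $y_{j+1}$.
Applying Lemma~\ref{l:renorm} to each of these parses gives
\[
 I(W_n(x))\leq l\log\lambda+I(y_l)+K\sum_{k<j\leq l}|y_j|+\sum_T\Gamma(T),
\]
where $T$ runs over the $k$-tiles meeting the window.
The last sum is a Birkhoff sum of $\psi_k$, up to $O_k(1)$.
Let $\Xi$ be the number of tiles of level greater than $k$ which start at $0$, so that $\int\Xi\,d\sigma=\sum_{j>k}D_j$.
Then $\sum_{k<j\leq l}|y_j|$ is at most $l$ plus a Birkhoff sum of $\Xi$.
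By the ergodic theorem, almost surely
\[
 \limsup_n\frac{I(W_n(x))}n\leq2\eps(\log\lambda+K)+K\sum_{j>k}D_j+C_k(\sigma).
\]
Let $\eps\to0$ and $k\to\infty$.
\end{proof}

\begin{lemma}\label{l:lift}
Let $u_j\to m$ be legal words with $I(u_j)/|u_j|\to\gamma<\infty$.
Then $m$ has a tame lift $\sigma$ with $C(\sigma)\leq\gamma$.
\end{lemma}
\begin{proof}
Write $n=|u_j|$, and let $\hat\mu_j$ be $\hat\mu$ conditioned on $x_1\cdots x_n=u_j$.
Pass to a subsequence along which $n^{-1}\sum_{i=1}^nS^i_*\hat\mu_j$ converges.
The limit $\sigma$ is an invariant lift of $m$.
Fix $k$.

We first show that $\sigma$ is tame.
Consider the $k$-tiles meeting $[1,n]$, other than the first and last, and let $N$ be the number of tiles of positive level in their trees.
The lengths of these $k$-tiles sum to at most $n$.
There are at most $n|\vartheta|^k$ choices for the number of $k$-tiles meeting $[1,n]$ and the starting point of the first.
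For each choice, we sum over the labels and the trees using Lemma~\ref{l:moment}, and obtain
\[
 \int\theta^N\,d\hat\mu\leq n|\vartheta|^k\zeta^{-n}.
\]
Since $\hat\mu_j\leq e^{I(u_j)}\hat\mu$, Jensen's inequality gives
\[
 \log\theta\int N\,d\hat\mu_j\leq I(u_j)-n\log\zeta+\log(n|\vartheta|^k).
\]
Dividing by $n$ and letting $j\to\infty$, we find $\sum_{i=1}^kD_i(\sigma)\leq(\gamma-\log\zeta)/\log\theta$.
This bound does not depend on $k$, so $\sigma$ is tame.

Now let $\mathfrak p$ be the random $k$-parse of $u_j$ under $\hat\mu_j$.
Each parse has probability $\wt/\mu[u_j]$.
Summing over the $k$-tiles $T$ of the parse, we therefore have
\[
 \int\sum_T\Gamma(T)\,d\hat\mu_j\leq\int-\log\wt(\mathfrak p)\,d\hat\mu_j=I(u_j)+H(\mathfrak p).
\]
At each position of $[1,n]$, record the label of the $k$-tile starting there, or $*$ if there is none.
These records determine $\mathfrak p$ up to $O_k(1)$ possibilities.
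By subadditivity of entropy and concavity of $\delta$, it follows that $\limsup_jH(\mathfrak p)/n\leq\delta(D_k(\sigma))$.
Thus $C_k(\sigma)\leq\gamma+\delta(D_k(\sigma))$, and we let $k\to\infty$.
\end{proof}

For $m\in\cM(X)$, define
\[
 c(m)=\int\liminf_{n\to\infty}\frac{I(W_n(x))}n\,dm(x).
\]
This function is affine and respects the ergodic decomposition.
By the Shannon--McMillan--Breiman theorem, $c(\mu)=h(\mu)$.

\begin{proposition}\label{p:cost}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
 \item Every tame $\sigma$ satisfies $c(\bar\sigma)\leq C(\sigma)$.
 \item If $\nu$ is ergodic, then $I(W_n(x))/n\to c(\nu)$ for $\nu$-almost every $x$.
 If $c(\nu)<\infty$, then $\nu$ has a lift $\sigma\in\cG$ with $C(\sigma)=c(\nu)$.
 \item If legal words $u_j$ converge to $m$, then $c(m)\leq\liminf_jI(u_j)/|u_j|$.
 If ergodic measures $\nu_j$ converge to $m$, then $c(m)\leq\liminf_jc(\nu_j)$.
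\end{enumerate}
\end{proposition}
\begin{proof}
For (a), apply Lemma~\ref{l:upper} to the ergodic components of $\sigma$.

For (b), note that $I$ does not decrease when a word is extended.
Hence $\liminf_nI(W_n(x))/n$ is shift-invariant, and equals $c(\nu)$ almost everywhere.
If $c(\nu)=\infty$, we are done.
Otherwise, choose $x$ with this lower limit and with $W_n(x)\to\nu$.
Lemma~\ref{l:lift}, applied along a subsequence, gives a tame lift of $\nu$ with $C\leq c(\nu)$.
Almost all of its ergodic components are tame lifts of $\nu$, and we can choose one of these, $\sigma$, with $C(\sigma)\leq c(\nu)$.
Lemma~\ref{l:upper} now gives both assertions.

The first part of (c) follows from Lemma~\ref{l:lift} and (a).
For the second, apply the first to sufficiently long central words of $\nu_j$-typical points.
\end{proof}

We call a lift as in (b) \emph{optimal}.

\subsection{The variational formula}\label{ss:var}
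An \emph{equilibrium state} for $q$ is a measure $\nu\in\cE$ with $qc(\nu)-h(\nu)=\tau(q)$.

\begin{proposition}\label{p:var}
Let $q>0$.
The limit defining $\tau(q)$ exists and equals $\min_{\nu\in\cE}(qc(\nu)-h(\nu))$.
Each of $\tau^+(q)$ and $\tau^-(q)$ is the cost of an equilibrium state for $q$.
\end{proposition}
\begin{proof}
Let $\Sigma_n$ be the sum of $\mu[u]^q$ over legal words of length $n$, and let $\Pi=\sup_{\cE}(h-qc)$, which is finite.
Let $\nu\in\cE$ and $\eps>0$.
By Proposition~\ref{p:cost}(b) and the Shannon--McMillan--Breiman theorem, for large $n$ there are at least $e^{n(h(\nu)-\eps)}$ words of length $n$ with $|I(u)/n-c(\nu)|<\eps$.
Thus $\liminf_nn^{-1}\log\Sigma_n\geq\Pi$.

By the ergodic decomposition, $h-qc\leq\Pi$ on $\cM(X)$.
Choose any real numbers $t(m)>h(m)-qc(m)$.
By \eqref{e:types} and Proposition~\ref{p:cost}(c), each $m$ is the centre of an open ball whose words contribute at most $e^{nt(m)}$ to $\Sigma_n$ for large $n$.
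By compactness, finitely many of these balls contain all sufficiently long legal words.
Hence $\limsup_nn^{-1}\log\Sigma_n\leq t(m)$ for some $m$.
The choice $t\equiv\Pi+\eps$ shows that $n^{-1}\log\Sigma_n\to\Pi$.
If $h-qc<\Pi$ held everywhere, we could choose $t<\Pi$ everywhere, which is impossible.
So $\Pi$ is attained by some $m$, and hence by almost every ergodic component of $m$.

If $\nu$ is an equilibrium state for $q$, then the line $q'\mapsto q'c(\nu)-h(\nu)$ supports $\tau$ at $q$, so $c(\nu)\in[\tau^+(q),\tau^-(q)]$.
Let $q_j\to q$ strictly monotonically, and let $\nu_j$ be equilibrium states for $q_j$.
We may assume that $\nu_j\to m$.
Then $c(\nu_j)$ tends to the corresponding one-sided derivative $\alpha$, and $h(\nu_j)\to q\alpha-\tau(q)$.
By semicontinuity, $c(m)\leq\alpha$ and $h(m)\geq q\alpha-\tau(q)$.
Since $qc(m)-h(m)\geq\tau(q)$, both are equalities, and almost all ergodic components of $m$ are equilibrium states.
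Their costs lie in $[\tau^+(q),\tau^-(q)]$ and average to the endpoint $\alpha$, so almost all of them equal $\alpha$.
\end{proof}

Since $\tau(1)=0$, we obtain in particular that $h\leq c$ on $\cM(X)$.

\subsection{The inflation word formula}\label{ss:infl}
Put
\[
 Z_{k,a}(q,s)=\sum_{w\in\vartheta^k(a)}P_k(a,w)^qe^{s|w|},\qquad Z_k=\sum_aZ_{k,a}.
\]

\begin{proposition}\label{p:infl}
Let $q>0$.
As $k\to\infty$, we have $Z_k(q,s)\to\infty$ if $s>\tau(q)$, and $Z_k(q,s)\to0$ if $s<\tau(q)$.
\end{proposition}
\begin{proof}
Suppose that $s>\tau(q)$, and let $\sigma$ be an optimal lift of an equilibrium state $\nu$.
Gibbs' inequality gives $\log Z_k\geq H(Q_{k,b})-q\Gamma(Q_{k,b})+s\ell(Q_{k,b})$ for each $b$.
Multiply by $D_k(b)$ and sum over $b$.
By \eqref{e:palm} and \eqref{e:abramov},
\[
 D_k\log Z_k\geq h(\nu)-D_k\log d-qC_k(\sigma)+s\longrightarrow s-\tau(q)>0 .
\]
Since $D_k\to0$, it follows that $Z_k\to\infty$.

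For the other direction, we claim that for all $\eps,M>0$ there is $B$ such that
\begin{equation}\label{e:dom}
 P_k(a,w)\leq B\lambda^{\eps|w|}\mu[w]+e^{-M|w|}\qquad\text{for all }k,a,w.
\end{equation}
Let $l=\lceil\eps|w|\rceil$.
If $k\leq l$, then $P_k(a,w)\leq\lambda^l\mu[w]/R_a$ by Lemma~\ref{l:renorm}.
If $k>l$, then $P_k(a,w)$ is an average of the numbers $\PP[\vartheta^l(v)=w]$ over legal words $v$.
By \eqref{e:tall}, such a number is at most $e^{-M|w|}$ once $|v|\geq(M-\log\zeta)/(\eps\log\theta)$.
For each of the finitely many shorter words $v$, it is at most $\lambda^l\mu[w]/\mu[v]$ by Lemma~\ref{l:renorm}.
This proves \eqref{e:dom}.

If $s<\tau(q)$, choose $\eps$ and $M$ with $s+q\eps\log\lambda<\tau(q)$ and $s+\log d<qM$.
By \eqref{e:dom}, the function $w\mapsto\sup_kP_k(a,w)^qe^{s|w|}$ is summable.
By \eqref{e:tall}, $P_k(a,w)\to0$ for each $w$.
Hence $Z_k\to0$ by dominated convergence.
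\end{proof}

\subsection{Recovering entropy}
To finish the proof of Theorem~\ref{t:A}, it remains to identify the equilibrium states for $q=1$.

\begin{proof}[Proof of Theorem~\ref{t:A}]
Since $Z_k(q,s)$ is increasing in $s$, Propositions~\ref{p:var} and~\ref{p:infl} give \eqref{e:A}.
For the last assertion, it suffices by Proposition~\ref{p:var} to show that $\mu$ is the only $\nu\in\cE$ with $c(\nu)=h(\nu)$.

Fix a word $u$ and $\eps>0$, and put $\phi(w)=|w|_u+|u|-(\mu[u]+\eps)|w|$.
By the definition of $\mu$, there is $j$ with $\E\phi(\vartheta^j(b))<0$ for all $b$.
Hence there is $t>0$ with $\E e^{t\phi(\vartheta^j(b))}\leq1$ for all $b$.
Since $\phi(ww')\leq\phi(w)+\phi(w')$, independence gives the same bound at every level $k\geq j$.

Take an optimal lift of $\nu$.
By Gibbs' inequality, $t\,\E_{Q_{k,b}}\phi\leq\Gamma(Q_{k,b})-H(Q_{k,b})$ for $k\geq j$.
Multiply by $D_k(b)$, sum over $b$, and let $k\to\infty$, using \eqref{e:palm} and \eqref{e:abramov}.
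This gives
\[
 t(\nu[u]-\mu[u]-\eps)\leq c(\nu)-h(\nu)=0.
\]
Thus $\nu[u]\leq\mu[u]$ for every $u$, and so $\nu=\mu$.
\end{proof}

\subsection{Non-positive \texorpdfstring{$q$}{q} under recognisability}
Recognisability turns the semicontinuity in Proposition~\ref{p:cost}(c) into continuity, which removes the restriction on the sign of $q$.

\begin{proposition}\label{p:recog}
If $\vartheta$ is growing and recognisable, then $c$ is finite and continuous on $\cM(X)$, and Propositions~\ref{p:var} and~\ref{p:infl} hold for all $q\in\R$.
\end{proposition}
\begin{proof}
Let $n_k$ be the minimal length of a level-$k$ inflation word, and choose $p$ with $n_p\geq2$.
Then $n_{k+p}\geq2n_k$.
A legal word $v$ has a $p$-parse with a legal parent $v'$ of length at most $|v|/2+1$, and $I(v)\leq I(v')+O(|v|)$.
By induction, there is $B$ with $I(v)\leq B|v|$ for all legal $v$.

Fix $k$.
The decompositions of sequences into level-$k$ inflation words, with label sequence in $X$, form a compact space.
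By recognisability, applied $k$ times, this space maps bijectively and hence homeomorphically onto $X$.
So the $k$-tile at $0$ is determined by a bounded window, and $\psi_k$ may be regarded as a continuous function on $X$.

Every $k$-parse with a legal parent extends to such a decomposition.
Hence the $k$-parses of $u=x_1\cdots x_n$ which have positive weight agree outside a bounded distance from the two ends.
There are thus $O_k(1)$ of them, and each satisfies $\sum_T\Gamma(T)=\sum_{i=1}^n\psi_k(S^ix)+O_k(1)$.
Their parents have length at most $n/n_k+2$.
By Lemma~\ref{l:renorm}, each of them satisfies
\begin{equation}\label{e:recog}
 \Bigl|I(u)-\sum_T\Gamma(T)\Bigr|\leq\frac{Bn}{n_k}+O_k(1).
\end{equation}
It follows that $\int\psi_k\,dm\to c(m)$ uniformly in $m$, and that $I(u_j)/|u_j|\to c(m)$ whenever legal words $u_j$ converge to $m$.
With these facts in place of Proposition~\ref{p:cost}(c), the proof of Proposition~\ref{p:var} applies to every real $q$.
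So does the case $s>\tau(q)$ of Proposition~\ref{p:infl}.

Finally, let $q\leq0$ and $s<\tau(q)$.
A tree with content $w$ has at most $|w|\sum_{i>k}n_i^{-1}$ tiles of level greater than $k$.
Given $\eps>0$, we apply \eqref{e:subadd} and \eqref{e:recog} with a large fixed $k$, and obtain $P_l(a,w)\geq e^{-\eps|w|}\mu[w]$ for all large $l$ and all $w\in\vartheta^l(a)$.
Therefore
\[
 Z_{l,a}(q,s)\leq\sum_{w\text{ legal},\ |w|\geq n_l}\mu[w]^qe^{(s-q\eps)|w|}.
\]
For small $\eps$ this is the tail of a convergent series, so it tends to $0$.
\end{proof}

\section{Heavy letters and the multifractal formalism}
We now prove Theorems~\ref{t:B} and~\ref{t:C}.
In \S\ref{ss:tiles} we show that, for an ergodic tame measure, the large tiles with a given label have the same statistics as the whole measure.
In \S\ref{ss:exchange} we exchange tiles between two measures and deduce convexity.
In \S\ref{ss:exact} we adjust an ergodic measure so that its cost takes a prescribed value, and the proofs are completed in \S\ref{ss:proofs}.

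\subsection{Statistics of large tiles}\label{ss:tiles}
We need to compare different measures along the same levels.
For this purpose, fix a non-principal ultrafilter $\cU$ on the set of levels.
The \emph{share} of a letter $a$ in $\sigma\in\cG$ is
\[
 \omega_\sigma(a)=\lim_{k\to\cU}\sigma(E_k(a)).
\]
The shares sum to $1$.
By the Perron--Frobenius theorem, $\hat\mu(E_k(a))=\lambda^{-k}R_a\E|\vartheta^k(a)|$ has a positive limit.
Hence $\kappa\coloneqq\min_a\omega_{\hat\mu}(a)$ lies in $(0,1/d]$.
We say that $a$ is \emph{heavy} for $\sigma$ if $\omega_\sigma(a)\geq\kappa$, and write $\cG_a$ for the set of such $\sigma$.
Then $\cG=\bigcup_a\cG_a$ and $\hat\mu\in\bigcap_a\cG_a$.

\begin{lemma}\label{l:indep}
Let $\sigma\in\cG$.
For every bounded measurable $\phi$ and every letter $b$,
\begin{equation}\label{e:indep}
 \int_{E_l(b)}\phi\,d\sigma-\omega_l(b)\int\phi\,d\sigma\longrightarrow0\qquad\text{as }l\to\infty.
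\end{equation}
Moreover, for every $k$ and every family $Q$ of height $k$, the graft $\sigma^{(k)}*Q$ has the same shares as $\sigma$.
\end{lemma}
\begin{proof}
We have $\sigma(E_l(b)\,\triangle\,S^{-1}E_l(b))\leq D_l\to0$.
So replacing $\phi$ by an ergodic average of fixed length changes the left side of \eqref{e:indep} by $o(1)$.
These averages converge in $L^1$ to $\int\phi\,d\sigma$, which proves \eqref{e:indep}.

Now take $\phi=\ell(Q_a)/|T|$, where $T$ is the $k$-tile containing $0$ and $a$ is its label.
For $l\geq k$ we have $(\sigma^{(k)}*Q)(E_l(b))=\int_{E_l(b)}\phi\,d\sigma\big/\int\phi\,d\sigma$, and the second assertion follows.
\end{proof}

\begin{lemma}\label{l:typical}
Let $\sigma\in\cG$ and $\nu=\bar\sigma$.
For every letter $b$ and word $u$, as $k\to\infty$,
\begin{align*}
 D_k(b)\,\E_{Q_{k,b}}|w|_u&=\omega_k(b)\,\nu[u]+o(1),\\
 D_k(b)\,\Gamma(Q_{k,b})&=\omega_k(b)\,C(\sigma)+o(1),\\
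 D_k(b)\,H(Q_{k,b})&=\omega_k(b)\,h(\nu)+o(1).
\end{align*}
\end{lemma}
\begin{proof}
The occurrences of $u$ which are not contained in a single $k$-tile have density at most $|u|D_k$.
The first identity therefore follows from \eqref{e:indep}.

For the other two identities it suffices to prove ``$\leq$'' for every $b$.
Indeed, the reverse inequalities hold after summing over $b$, by \eqref{e:palm} and \eqref{e:abramov}.

For $j\leq k$, inequality \eqref{e:subadd} gives
\[
 D_k(b)\Gamma(Q_{k,b})\leq\int_{E_k(b)}\psi_j\,d\sigma+K\sum_{i>j}D_i .
\]
Apply \eqref{e:indep} to $\psi_j$, and then let $j\to\infty$.
This proves the second identity.

For the third, fix $N$ and write $Q=Q_{k,b}$; we may assume that $D_k(b)>0$.
The length $|w|$ has entropy at most $1+\log\ell(Q)$.
Given the length, cut $w$ into blocks of length $N$ starting at one of $N$ offsets, leaving at most $2N$ letters over.
Apply Gibbs' inequality against the product distribution which uses $\nu$ on each block and is uniform on the remaining letters.
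Averaging over the offsets gives
\[
 H(Q)\leq1+\log\ell(Q)+2N\log d-\frac1N\sum_{|u|=N,\ \nu[u]>0}\E_Q|w|_u\log\nu[u].
\]
Multiply by $D_k(b)$.
Since $\ell(Q)\leq1/D_k(b)$ and $D_k(b)\to0$, the first three terms contribute $o(1)$.
Apply the first identity to the last term, and then let $N\to\infty$.
\end{proof}

For $\sigma=\hat\mu$, the content of $Q_{k,b}$ has law $P_k(b,\cdot)$, so $\Gamma(Q_{k,b})=H(Q_{k,b})$.
Lemma~\ref{l:typical} then gives $C(\hat\mu)=h(\mu)$, which is the entropy formula of \cite{GMRS}.
In particular, $\hat\mu$ is an optimal lift of $\mu$.

\subsection{Exchanging tiles}\label{ss:exchange}
We first estimate the statistics of a graft.

\begin{lemma}\label{l:graft}
Let $\sigma=\eta*Q$, with $\eta$, $Q$ and $\Lambda$ as in \S\ref{ss:graft}.
Then
\begin{gather*}
 \Bigl|\bar\sigma[u]-\frac1\Lambda\sum_b\bar\eta[b]\,\E_{Q_b}|w|_u\Bigr|\leq\frac{|u|}\Lambda,\\
 C(\sigma)\leq\frac1\Lambda\Bigl(C(\eta)+\sum_b\bar\eta[b]\,\Gamma(Q_b)\Bigr),\qquad
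 h(\bar\sigma)\geq\frac1\Lambda\sum_b\bar\eta[b]\,H(Q_b)-\delta(1/\Lambda).
\end{gather*}
\end{lemma}
\begin{proof}
The first inequality holds because the $k$-tiles have density $1/\Lambda$.
For the second, integrate the logarithm of
\[
 P_{j+k}(a,w_1\cdots w_t)\geq P_j(a,b_1\cdots b_t)\prod_iP_k(b_i,w_i)
\]
and let $j\to\infty$.

For the third, note that the contents of the $k$-tiles are independent given their labels.
So the process of labels and contents has entropy at least $\sum_b\bar\eta[b]H(Q_b)$.
By Abramov's formula, the entropy of the tower over this process is at least $1/\Lambda$ times as large.
The tower is generated by the letter at $0$ together with the record in $\A\cup\{*\}$ of the $k$-tile starting at $0$.
Its entropy is therefore at most $h(\bar\sigma)+\delta(1/\Lambda)$.
\end{proof}

Write $z(\sigma)=(\bar\sigma,C(\sigma),h(\bar\sigma))$.
For $\mathcal F\subset\cG$, let $\cK(\mathcal F)$ be the closure in $\cM(X)\times\R^2$ of
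\[
 \{(\bar\sigma,\gamma,\chi):\sigma\in\mathcal F,\ \gamma\geq C(\sigma),\ \chi\leq h(\bar\sigma)\}.
\]
This set is stable under increasing $\gamma$ and decreasing $\chi$.
In what follows, primed quantities refer to $\sigma'$ and unprimed quantities to $\sigma$.

\begin{lemma}\label{l:exchange}
Let $\sigma\in\cG$, $\sigma'\in\cG_a$ and $0<t\leq1/3$.
Suppose that
\[
 \lim_{k\to\cU}D_k(a)\,\ell(Q'_{k,a})\geq3t,
\]
where the limit may be infinite.
Then $(1-t)z(\sigma)+tz(\sigma')\in\cK(\mathcal F)$, where $\mathcal F$ consists of the measures in $\cG$ with the same shares as $\sigma$.
\end{lemma}
\begin{proof}
Put $y_k=D_k(a)\ell(Q'_{k,a})$.
We consider only those $k$ with $y_k\geq2t$, which form a set in $\cU$.
For $r\in[0,1]$, put $G=1-r\omega_k(a)+ry_k$, and note that $G\geq2t$.
The ratio $ry_k/G$ vanishes at $r=0$, and is at least $y_k/(1+y_k)\geq t$ at $r=1$.
Choose $r=r_k$ so that
\[
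 \frac{ry_k}G=t,\qquad\text{and hence}\qquad\frac{1-r\omega_k(a)}G=1-t.
\]

Let $\sigma_k=\sigma^{(k)}*Q$, where $Q_a=(1-r)Q_{k,a}+rQ'_{k,a}$ and $Q_b=Q_{k,b}$ for $b\neq a$.
By Lemma~\ref{l:indep}, $\sigma_k\in\mathcal F$.
For this graft $\Lambda=G/D_k\to\infty$, and $C(\sigma^{(k)})/\Lambda\to0$ by \eqref{e:prune}.
So the error terms in Lemma~\ref{l:graft} tend to $0$.

Let $\Phi$ be one of the statistics $\E|w|_u$, $\Gamma$ and $H$.
The corresponding main term in Lemma~\ref{l:graft} is
\[
 \frac1G\Bigl(\sum_bD_k(b)\Phi(Q_{k,b})-rD_k(a)\Phi(Q_{k,a})\Bigr)+t\,\frac{\Phi(Q'_{k,a})}{\ell(Q'_{k,a})},
\]
except that for $\Phi=H$ it is at least this large, by concavity.
Apply Lemma~\ref{l:typical} to $\sigma$ and to $\sigma'$, recalling that $G\geq2t$ and $\omega_{\sigma'}(a)>0$.
Along $\cU$, the displayed expression converges to the corresponding coordinate of $(1-t)z(\sigma)+tz(\sigma')$.
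The result follows from Lemma~\ref{l:graft}.
\end{proof}

\begin{proposition}\label{p:convex}
Each set $\cK(\cG_a)$ is convex.
Under any of the conditions \textup{(i)--(iii)} of Theorem~\ref{t:B}, the set $\cK(\cG)$ is convex.
\end{proposition}
\begin{proof}
We use the following criterion.
Let $0<t<1$, and suppose that for all $\sigma,\sigma'\in\mathcal F$ at least one of the points
\[
 (1-t)z(\sigma)+tz(\sigma'),\qquad tz(\sigma)+(1-t)z(\sigma')
\]
lies in $\cK(\mathcal F)$.
Then $\cK(\mathcal F)$ is convex.
Indeed, by stability and by passing to limits, the same alternative holds for any two points of $\cK(\mathcal F)$.
If this closed set were not convex, there would be a non-degenerate segment which meets it exactly in its two endpoints.
This contradicts the alternative.

Let $\sigma,\sigma'\in\cG_a$.
After interchanging them if necessary, we have $\ell(Q'_{k,a})\geq\ell(Q_{k,a})$ for a set of $k$ in $\cU$.
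For these $k$, $D_k(a)\ell(Q'_{k,a})\geq\omega_k(a)$.
So Lemma~\ref{l:exchange} applies with $t=\kappa/3$, and $\cK(\cG_a)$ is convex.

\emph{Condition \textup{(i)}.}
Let $\A=\{a,b\}$, $\sigma\in\cG_a$ and $\sigma'\in\cG_b$.
It suffices to show that the segment from $z(\sigma)$ to $z(\sigma')$ lies in $\cK(\cG)$.
Graft the pair $(Q_{k,a},Q'_{k,b})$ onto $\hat\mu$.
Since $\hat\mu^{(k)}=\hat\mu$, Lemma~\ref{l:indep} shows that this graft lies in $\cG_a\cap\cG_b$.
Along $\cU$, its mean length $\Lambda_k=R_a\ell(Q_{k,a})+R_b\ell(Q'_{k,b})$ tends to infinity, and $R_b\ell(Q'_{k,b})/\Lambda_k$ tends to some $t\in[0,1]$.
By Lemmas~\ref{l:typical} and~\ref{l:graft},
\[
 (1-t)z(\sigma)+tz(\sigma')\in\cK(\cG_a)\cap\cK(\cG_b).
\]
This point divides the segment into two parts, which lie in $\cK(\cG_a)$ and $\cK(\cG_b)$ respectively.

\emph{Condition \textup{(ii)}.}
Every measure in $\cG$ satisfies $D_k(a)\geq D_{k+p}\geq|\vartheta|^{-p}D_k$ for all $k$ and $a$.
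Given $\sigma,\sigma'\in\cG$, we may assume that $D_k\geq D'_k$ for a set of $k$ in $\cU$.
Let $a$ be heavy for $\sigma'$.
For these $k$,
\[
 D_k(a)\ell(Q'_{k,a})\geq|\vartheta|^{-p}D'_k(a)\ell(Q'_{k,a})=|\vartheta|^{-p}\omega'_k(a).
\]
So Lemma~\ref{l:exchange} and the criterion apply with $t=\kappa|\vartheta|^{-p}/3$.

\emph{Condition \textup{(iii)}.}
There is $B\geq1$ such that the lengths of any two inflation words of the same level differ by a factor of at most $B$.
Let $\mathcal F$ consist of the measures in $\cG$ with the same shares as $\hat\mu$.
Fix $\sigma'\in\cG$ and a letter $a$ which is heavy for it.
For every $\sigma\in\mathcal F$ we have $D_k(a)\ell(Q'_{k,a})\geq\omega_k(a)/B$.
By Lemma~\ref{l:exchange} with $t=\kappa/(3B)$, the map $z\mapsto(1-t)z+tz(\sigma')$ sends $\cK(\mathcal F)$ into itself.
Iterating it gives $z(\sigma')\in\cK(\mathcal F)$.
Thus $\cK(\cG)=\cK(\mathcal F)=\cK(\cG_b)$ for every letter $b$, and this set is convex.
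\end{proof}

Let $\cE_a$ be the set of $\nu\in\cE$ which have an optimal lift in $\cG_a$.
Then $\cE=\bigcup_a\cE_a$ and $\mu\in\bigcap_a\cE_a$.

\begin{proposition}\label{p:approx}
Every $m\in\conv\cE_a$ is approximable.
Under any of \textup{(i)--(iii)}, so is every $m\in\conv\cE$.
\end{proposition}
\begin{proof}
Since $c$ and $h$ are affine, Proposition~\ref{p:convex} gives $(m,c(m),h(m))\in\cK(\cG)$.
So there are $\sigma_j\in\cG$ with $\bar\sigma_j\to m$, $\limsup_jC(\sigma_j)\leq c(m)$ and $\liminf_jh(\bar\sigma_j)\geq h(m)$.
Parts (a) and (c) of Proposition~\ref{p:cost} give $c(\bar\sigma_j)\to c(m)$.
Upper semicontinuity of entropy gives $h(\bar\sigma_j)\to h(m)$.
\end{proof}

\subsection{Prescribing the local dimension}\label{ss:exact}
Proposition~\ref{p:approx} prescribes the cost of an ergodic measure only approximately.
We remove the error by a sequence of corrections towards $\mu$.
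These are available at every stage, because $\mu$ belongs to every $\cE_a$.

\begin{lemma}\label{l:exact}
Let $\nu_0\in\cE$, and let $\alpha$ lie strictly between $h(\mu)$ and $c(\nu_0)$.
Then there is $\nu\in\cE$ with
\[
 c(\nu)=\alpha,\qquad h(\nu)\geq h(\nu_0)-3(1+\log d)\frac{|c(\nu_0)-\alpha|}{|\alpha-h(\mu)|}.
\]
\end{lemma}
\begin{proof}
For $m\in\cM(X)$, put
\[
 \Delta(m)=\sum_i2^{-i}\inf_N\operatorname{Var}_m\Bigl(\frac1N\sum_{n=1}^N1_{[v_i]}\circ S^n\Bigr).
\]
This function is upper semicontinuous.
Each infimum is the variance of the conditional expectation of $1_{[v_i]}$ given the invariant sets.
So $\Delta$ vanishes exactly at the ergodic measures, and $\Delta((1-s)\nu+s\mu)\leq s$ when $\nu$ is ergodic.

We construct $\nu_j\in\cE$ inductively, with $\alpha$ strictly between $h(\mu)$ and $c(\nu_j)$.
Given $\nu_j$, put
\[
 e_j=\frac{|c(\nu_j)-\alpha|}{|\alpha-h(\mu)|},\qquad J_j=\{(1-s)\nu_j+s\mu:0\leq s\leq\min(1,2e_j)\}.
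\]
The set $J_j$ is compact.
By semicontinuity of $\Delta$ and Proposition~\ref{p:cost}(c), we may choose $\eps_j>0$ so that the closed $2\eps_j$-neighbourhood $V_j$ of $J_j$ has two properties: $\Delta\leq3e_j$ on $V_j$, and every ergodic measure in $V_j$ has cost at least $\min_{J_j}c-e_j$.
We also require $\eps_j\leq\eps_{j-1}/2$ if $j\geq1$.

Choose $t_j\in(0,1)$ so that $m_j=(1-t_j)\nu_j+t_j\mu$ has cost $(c(\nu_j)+\alpha)/2$.
Then $t_j\leq e_j/2$.
By Proposition~\ref{p:approx}, $m_j$ is approximable.
Hence there is $\nu_{j+1}\in\cE$, with cost strictly on the same side of $\alpha$ as $c(\nu_j)$, such that
\[
 e_{j+1}\leq\tfrac23e_j,\qquad\|\nu_{j+1}-m_j\|\leq\eps_j,\qquad h(\nu_{j+1})\geq h(\nu_j)-(1+\log d)e_j .
\]

By induction on $i>j$, the measure $\nu_i$ lies within $\eps_j+\cdots+\eps_{i-1}$ of $(1-s)\nu_j+s\mu$, where $1-s=(1-t_j)\cdots(1-t_{i-1})$.
Here $s\leq\sum_{n\geq j}t_n\leq2e_j$, so $\nu_i\in V_j$.
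Any limit point $\nu$ of the sequence therefore lies in every $V_j$.
Thus $\Delta(\nu)=0$, so $\nu$ is ergodic, and then $c(\nu)\geq\alpha$.
Proposition~\ref{p:cost}(c) gives $c(\nu)\leq\alpha$.
The entropy bound follows from upper semicontinuity and $\sum_je_j\leq3e_0$.
\end{proof}

\subsection{Proofs of the decomposition and of the multifractal formalism}\label{ss:proofs}
\begin{proof}[Proof of Theorem~\ref{t:B}]
The statements about approximability are Proposition~\ref{p:approx}.
Put
\[
 g_a(\alpha)=\sup\{h(m):m\in\conv\cE_a,\ c(m)=\alpha\}.
\]
This function is concave, and it is finite exactly on the interval $J=c(\conv\cE_a)$.
Since the sets $\cE_a$ cover $\cE$, we have $\ferg\leq\max_ag_a$.
It remains to show that $g_a(\alpha)\leq\ferg(\alpha)$ for $\alpha\in J$.

If $\alpha$ is an endpoint of $J$, then every $m\in\conv\cE_a$ of cost $\alpha$ is a convex combination of ergodic measures of cost $\alpha$, and the inequality follows.
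If $\alpha=h(\mu)$, then $g_a(\alpha)\leq\alpha\leq\ferg(\alpha)$, because $h\leq c$ and $c(\mu)=h(\mu)$.

Otherwise, $\alpha$ is an interior point of $J$ different from $h(\mu)$, and $g_a$ is continuous at $\alpha$.
Approach $\alpha$ from the side opposite to $h(\mu)$.
By Proposition~\ref{p:approx}, there are $\nu_0\in\cE$ with $\alpha$ strictly between $h(\mu)$ and $c(\nu_0)$, and with $(c(\nu_0),h(\nu_0))$ arbitrarily close to $(\alpha,g_a(\alpha))$.
Lemma~\ref{l:exact} now gives $\ferg(\alpha)\geq g_a(\alpha)$.

Under any of (i)--(iii), the same argument applies with $\cE$ in place of $\cE_a$, and shows that $\ferg$ is concave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
By \eqref{e:chain}, in each case it suffices to prove $\ferg(\alpha)\geq\tau^*(\alpha)$.

(1) If $\alpha=\tau^\pm(q)$, then Proposition~\ref{p:var} gives $\nu\in\cE$ with $c(\nu)=\alpha$ and $h(\nu)=q\alpha-\tau(q)\geq\tau^*(\alpha)$.

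For $\alpha_{\min}$, note that every ergodic measure has cost at least $\alpha_{\min}$, by \eqref{e:A}.
Take equilibrium states $\nu_j\to m$ for a sequence $q_j\to\infty$.
Then $c(\nu_j)\to\alpha_{\min}$ and $h(\nu_j)\geq q_j\alpha_{\min}-\tau(q_j)\geq\tau^*(\alpha_{\min})$.
By semicontinuity, $c(m)\leq\alpha_{\min}$ and $h(m)\geq\tau^*(\alpha_{\min})$.
So almost all ergodic components of $m$ have cost $\alpha_{\min}$, and one of these has entropy at least $\tau^*(\alpha_{\min})$.

(2) If $\alpha<\alpha_{\min}$, then $\tau^*(\alpha)=-\infty$.
If $\alpha_{\min}<\alpha<\alpha_0$, then $\alpha\in[\tau^+(q),\tau^-(q)]$ for some $q>0$.
By the proof of (1), $\ferg(\alpha')\geq q\alpha'-\tau(q)$ at both endpoints $\alpha'$ of this interval.
Since $\ferg$ is concave by Theorem~\ref{t:B}, the same inequality holds at $\alpha$.

(3) By Proposition~\ref{p:recog}, formula \eqref{e:A} and the arguments above apply to all real $q$.
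Since $c$ is continuous, the endpoint $\lim_{q\to-\infty}\tau(q)/q$ is treated in the same way as $\alpha_{\min}$.
Beyond this endpoint, $\tau^*=-\infty$.
\end{proof}

\section{Examples and counterexamples}
\subsection{Examples with random lengths}
Suppose that, for all $k$ and $a$, each word in $\vartheta^k(a)$ is the content of only one tree of height $k$ with top label $a$.
Then $P_k(a,w)$ is the product of the probabilities in that tree.
So $(Z_{k,a}(q,s))_a$ is the $k$th iterate of $(e^s,\ldots,e^s)$ under the polynomial map
\[
 F_q(z)=\Bigl(\sum_{w\in\vartheta(a)}P_1(a,w)^q\prod_bz_b^{|w|_b}\Bigr)_{a\in\A}.
\]
By Proposition~\ref{p:infl}, for $q>0$ the positive diagonal leaves the basin of attraction of $0$ exactly at $s=\tau(q)$.

\begin{example}\label{ex:moran}
Let $0<p<1$, and consider
\[
 a\mapsto\begin{cases}aa&\text{with probability }p,\\aba&\text{with probability }1-p,\end{cases}
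 \qquad
 b\mapsto\begin{cases}bb&\text{with probability }p,\\bab&\text{with probability }1-p.\end{cases}
\]
The four images form a prefix code, so trees are determined by their contents.
The map $F_q$ preserves the diagonal, and acts on it by $z\mapsto p^qz^2+(1-p)^qz^3$.
Hence, for $q>0$, the $L^q$-spectrum is determined by
\[
 p^qe^{\tau(q)}+(1-p)^qe^{2\tau(q)}=1 .
\]

For comparison, the formula of \cite[Theorem~A]{MR} would give $\lim_k-\lambda^{-k}\log Z_{k,a}(q,0)$, where $\lambda=3-p\in(2,3)$.
If $q<1$, the orbit of $1$ escapes to infinity and $\log Z_{k,a}(q,0)\asymp3^k$, so this limit is $-\infty$.
If $q>1$, the orbit tends to $0$ and $-\log Z_{k,a}(q,0)\asymp2^k$, so the limit is $0$.
That formula therefore fails here for every positive $q\neq1$.
\end{example}

\begin{example}
The expansion--modification system $a\mapsto\{aa,b\}$, $b\mapsto\{bb,a\}$ of \cite{Li} is primitive, but it is neither growing nor geometrically compatible.
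Since it has two letters, for every choice of positive probabilities $\ferg$ is concave and the multifractal formalism holds on $(-\infty,\alpha_0)$.
\end{example}

\subsection{Failure of the multifractal formalism on three letters}
We now prove Theorem~\ref{t:D}.
Let $L=2^{12}$, and define a random substitution on $\{\mathsf a,\mathsf b,\mathsf c\}$ by
\begin{align*}
 \mathsf a&\mapsto\begin{cases}\mathsf a^L&\text{with probability }\frac12,\\ \mathsf a^i\mathsf c\,\mathsf a^{L-1-i}\quad(1\leq i\leq L-2)&\text{with probability }\frac1{2L-4}\text{ each},\end{cases}\\
 \mathsf b&\mapsto\begin{cases}\mathsf b^L&\text{with probability }\frac14,\\ \mathsf b^i\mathsf c\,\mathsf b^{L-1-i}\quad(1\leq i\leq3)&\text{with probability }\frac14\text{ each},\end{cases}\\
 \mathsf c&\mapsto\mathsf c^i\mathsf{acb}\,\mathsf c^{2L-3-i}\quad(1\leq i\leq2L-4)\quad\text{with probability }\tfrac1{2L-4}\text{ each}.
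\end{align*}
It is primitive and growing.
Every image of a letter begins and ends with that letter, and this has two consequences.
First, $\mathsf{ab}$ and $\mathsf{ba}$ are not legal, by induction on the level.
Second, the first letter of a $1$-tile determines its label and hence its length, so every word has $O(1)$ different $1$-parses.

To pass between $\mathsf a$ and $\mathsf b$ one must create $\mathsf c$, whose images outgrow both.
The next lemma makes this obstruction precise.

\begin{lemma}\label{l:obstruct}
There is $B$ such that every legal word $v$ satisfies $\min(|v|_{\mathsf a},|v|_{\mathsf b})\leq4|v|_{\mathsf c}+B$.
\end{lemma}
\begin{proof}
Put $y_0=v$.
Given $y_j$, choose a $1$-parse with a legal parent, and let $y_{j+1}$ be this parent with its first and last letters deleted; it may be empty.
Write $M_j=\min(|y_j|_{\mathsf a},|y_j|_{\mathsf b})$ and $N_j=|y_j|_{\mathsf c}$.
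From the definition of the substitution,
\[
 M_j\leq LM_{j+1}+N_{j+1}+2L,\qquad N_j\geq(2L-2)N_{j+1}.
\]
Stop at the first $k$ with $N_k=0$.
Then $M_k=0$, because $\mathsf{ab}$ and $\mathsf{ba}$ are not legal, and so we may assume that $k\geq1$.
Since $1\leq N_j\leq(2L-2)^{-j}N_0$ for $j<k$,
\[
 M_0\leq\sum_{j=1}^kL^{j-1}(N_j+2L)\leq(2L+1)N_0\sum_{j\geq1}\frac{L^{j-1}}{(2L-2)^j}+2L^k\leq3N_0+2L^k .
\]
Finally $N_0\geq(2L-2)^{k-1}$, so $2L^k\leq N_0$ for all but finitely many values of $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:D}]
Put $\beta=(\log2)/L$.
We first show that
\begin{equation}\label{e:fupper}
 f_\mu(\alpha)\leq\tfrac32\alpha-\tfrac75\beta\qquad\text{for all }\alpha<2\beta.
\end{equation}
For a legal word $u$ of length $n$, choose a $1$-parse of maximal weight, and let $v$ be its parent.
Then $\mu[u]=O(\wt)$.

Suppose that $|v|_{\mathsf a}\leq4|v|_{\mathsf c}+B$.
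Then $n\leq L(|v|_{\mathsf b}+6|v|_{\mathsf c}+B)$.
Since $2L-4\geq4^6$, the weight is at most $4^{-|v|_{\mathsf b}-6|v|_{\mathsf c}}$, and so $\mu[u]=O(e^{-2\beta n})$.

By Lemma~\ref{l:obstruct}, all other words satisfy $|v|_{\mathsf b}\leq4|v|_{\mathsf c}+B$.
Let $\mathcal W_n$ be the set of these other words of length $n$.
Take $q=3/2$ and $s=7\beta/5$.
The numbers $z_x=Z_{1,x}(q,s)$ satisfy
\[
 z_{\mathsf a}=2^{-1/10}\bigl(1+(L-2)^{-1/2}\bigr)<1,\qquad z_{\mathsf b}=2^{2/5},\qquad z_{\mathsf c}=2^{14/5}(2L-4)^{-1/2}<2^{-16/5}.
\]
In particular $z_{\mathsf b}^4z_{\mathsf c}<1$, so $\prod_xz_x^{|v|_x}\leq z_{\mathsf b}^B$ for the parent $v$ of any word in $\mathcal W_n$.
The words $w_i$ in a parse of a word of length $n$ have total length at least $n$, and there are at most $2L$ choices for the position of the occurrence.
Summing over these parents $v$, which have length at most $n$, we obtain
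\[
 \sum_{u\in\mathcal W_n}\mu[u]^q=O\Bigl(e^{-sn}\sum_v\mu[v]^q\prod_xz_x^{|v|_x}\Bigr)=O(ne^{-sn}).
\]

Now suppose that $x$ has local dimension $\alpha<2\beta$, and let $\eps>0$.
For all large $n$, the word $W_n(x)$ lies in $\mathcal W_n$ and has measure at least $e^{-(\alpha+\eps)n}$.
There are $O(ne^{(q(\alpha+\eps)-s)n})$ such words.
Covering by the corresponding cylinders proves \eqref{e:fupper}.

Next we exhibit two ergodic measures.
Let $\nu_{\mathsf a}$ be the point mass on the constant sequence $\mathsf a^\Z$.
Let $\nu_{\mathsf b}$ be the stationary law of a concatenation of independent, uniformly chosen words from $\vartheta(\mathsf b)$, so that $h(\nu_{\mathsf b})=2\beta$.
A tree of height $k$ all of whose tiles are labelled $\mathsf a$ has probability $2^{-(L^k-1)/(L-1)}$.
A tree of height $k$ whose tiles of positive level are all labelled $\mathsf b$ has probability $4^{-(L^k-1)/(L-1)}$.
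Every word of length $L^k-L$ in the support of $\nu_{\mathsf a}$ or $\nu_{\mathsf b}$ occurs in the content of a tree of the corresponding kind.
With $\xi=L/(L-1)$, Lemma~\ref{l:renorm} and the inequality $h\leq c$ therefore give
\[
 c(\nu_{\mathsf a})\leq\xi\beta,\qquad2\beta\leq c(\nu_{\mathsf b})\leq2\xi\beta .
\]

By \eqref{e:chain}, $f_\mu(c(\nu_{\mathsf a}))\geq0$ and $f_\mu(c(\nu_{\mathsf b}))\geq2\beta$.
So any concave function $g\geq f_\mu$ satisfies, for $\frac54\beta\leq\alpha<2\beta$,
\[
 g(\alpha)\geq2\beta\,\frac{\alpha-c(\nu_{\mathsf a})}{c(\nu_{\mathsf b})-c(\nu_{\mathsf a})}\geq\frac{2\alpha}\xi-2\beta>\tfrac32\alpha-\tfrac75\beta\geq f_\mu(\alpha).
\]
Hence $f_\mu$ is not concave.
Taking $g=\tau^*$ shows that $f_\mu<\tau^*$ on $[\frac54\beta,2\beta)$.

It remains to locate this interval.
We have $\alpha_{\min}\leq c(\nu_{\mathsf a})<\frac54\beta$.
Moreover $f_\mu(h(\mu))=h(\mu)$, whereas $f_\mu(\alpha)<\alpha$ for all $\alpha<2\beta$ by \eqref{e:fupper}.
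So $h(\mu)\geq2\beta$, which completes the proof.
\end{proof}

\end{document}
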